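# Barba's determinant bound by base times height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short geometric proof of Nuñez Ponasso's generalised Barba bound for matrices over the roots of unity, including the case of equality. The proof chooses one row and projects it onto the sum of the others. It uses only Pythagoras' theorem, the triangle inequality, and the rule "volume = base × height".

## 1. The theorem and its known proofs

Let $\mu_m$ be the group of complex $m$-th roots of unity, and let $\sigma_m(n)$ be the least modulus of a sum of $n$ elements of $\mu_m$. Write $J$ for the all-ones matrix, and put $0^0=1$.

The thesis [1] treats several topics. Its central result on the subject of its title is the following theorem [1, Theorem 5.2.3], which reappears in [2].

**Theorem 1 (generalised Barba bound).** *Let $M$ be an $n\times n$ matrix with entries in $\mu_m$, and suppose that $\sigma=\sigma_m(n)>0$. Then*
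$$|\det M|\le \sqrt{n+(n-1)\sigma}\;(n-\sigma)^{(n-1)/2}.$$
*Equality holds if and only if there is a diagonal matrix $\Delta$, with diagonal entries of modulus $1$, such that $B=\Delta^*M$ satisfies $BB^*=(n-\sigma)I+\sigma J$.*

The case $m=2$ is Barba's bound [3], and the case $m=4$ is due to Cohn (see [1, §5.2]). A sharper bound for $m=3$ and $n\equiv2\pmod 3$ was recently proved by Munemasa and Núñez Ponasso [4], by a much longer argument.

I know of two earlier routes to Theorem 1. Both work with the Gram matrix $G=MM^*$.

**The determinantal proof** is due to Ehlich [5] and Wojtas [6]. It is the proof given in the survey [7] and, for complex matrices, in [1, 2]. It proceeds by induction and splits $\det G$ into two determinants. The second belongs to an auxiliary matrix that need not be positive definite, so there are two cases according to its sign. In the positive case one applies Sylvester's criterion, takes a Schur complement, and applies Hadamard's inequality for positive definite matrices. Equality is traced back through these steps to the equality case of Hadamard's inequality.

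**The spectral proof** maximises the product of the eigenvalues of $G$, given their sum and their sum of squares. To my knowledge this goes back to Cohn [8]. Gao, Kirillova and Tong [9] obtain the maximum from the theory of variance majorization. Dong [10, §2.3] gives a concise derivation using compactness, Lagrange multipliers and the second-order condition for a constrained maximum. To deduce Theorem 1, one then checks that the maximum decreases with the sum of squares and, for equality, recovers $G$ from its spectrum.

**What is new.** The contribution is the proof in Section 2, which I have not found in the literature. The statements are not new. The proof needs no eigenvalue optimisation, auxiliary matrix, case distinction, Sylvester criterion or Hadamard inequality. The bound and its equality case come from the same two displayed lines.

The model is the classical geometric proof of Hadamard's inequality (see [7, §2]), which bounds each height of a parallelepiped by the length of an edge. The new step is to choose the row of $G$ with the largest absolute sum. For that row, a single projection gives the sharp bound on the height.

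## 2. The proof

Inner products are linear in the first argument. Let $G=(g_{ij})$, with $g_{ij}=\langle v_i,v_j\rangle$, be the Gram matrix of vectors $v_1,\dots,v_n$. Let $G'$ be the Gram matrix of $v_1,\dots,v_{n-1}$, and let $h$ be the distance from $v_n$ to their span. The rule "volume = base × height" says that
$$\det G=h^2\det G'. \tag{1}$$
Indeed, subtracting from $v_n$ its projection onto that span preserves $\det G$ and makes $G$ block diagonal, with blocks $G'$ and $(h^2)$.

We prove the general Gram matrix form of the bound, which contains [1, Theorem 5.2.2 and Corollary 5.2.1].

**Theorem 2.** *Let $0<b<d$. Let $v_1,\dots,v_n$ be vectors in a real or complex inner product space, with $g_{ii}=d$ for all $i$ and $|g_{ij}|\ge b$ for all $i\ne j$. Then*
$$\det G\le D_n:=\bigl(d+(n-1)b\bigr)(d-b)^{n-1}.$$
*Equality holds if and only if the vectors can be multiplied by scalars of modulus $1$ so that $G$ becomes $(d-b)I+bJ$.*

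*Proof.* We use induction on $n$, the case $n=1$ being trivial. Let $n=k+1\ge2$, and put $R_i=\sum_{j\ne i}|g_{ij}|$.

Reordering the vectors, or multiplying them by scalars of modulus $1$, changes neither the hypotheses nor $\det G$. So we may assume that **$R:=R_n$ is the largest of the $R_i$**, and that $g_{in}>0$ for every $i$.

Let $w=v_1+\dots+v_k$. Then $\langle w,v_n\rangle=R\ge kb$, so $w\neq0$, and
$$\|w\|^2\le\sum_{i,j\le k}|g_{ij}|=\sum_{i\le k}(d+R_i-g_{in})\le kd+(k-1)R. \tag{2}$$
The height $h$ is at most the distance from $v_n$ to the line spanned by $w$. By Pythagoras' theorem,
$$h^2\le d-\frac{R^2}{\|w\|^2}\le d-\frac{R^2}{kd+(k-1)R}\le d-\frac{kb^2}{d+(k-1)b}=\frac{(d-b)(d+kb)}{d+(k-1)b}. \tag{3}$$
The third inequality holds because $R\ge kb$ and $R^2/(kd+(k-1)R)$ is strictly increasing in $R>0$, its reciprocal being $kd/R^2+(k-1)/R$. The right side of (3) is $D_n/D_{n-1}$. Hence (1) and the induction hypothesis give $\det G\le D_n$.

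If $\det G=D_n$, then equality holds throughout (3), and hence throughout (2). From (3) we get $R=kb$. Since $R$ is the largest of the $R_i$, it follows that $|g_{ij}|=b$ for all $i\ne j$. From (2) we get $g_{ij}=|g_{ij}|$ for $i,j\le k$, and we already have $g_{in}>0$. Thus $G=(d-b)I+bJ$. Conversely, this matrix has determinant $D_n$. ∎

*Proof of Theorem 1.* If $n=1$ or $m=1$, then $\sigma=n$ and $MM^*=nJ$, and the theorem holds with equality and $\Delta=I$. Otherwise $\sigma\le|n-1+e^{2\pi i/m}|<n$. Each row of $M$ has squared length $n$, and the inner product of two rows is a sum of $n$ elements of $\mu_m$. Apply Theorem 2 to the rows, with $d=n$, $b=\sigma$ and $\det G=|\det M|^2$. ∎

This completes the proof of the main theorem. Nothing below is needed for it.

*Remark.* The choice of row matters. If $k\ge2$, $v_1=\dots=v_k$ and $g_{in}=b$ for $i\le k$, then $h^2=d-b^2/d$, which exceeds the right side of (3). Choosing the largest $R_i$ ensures that $w$ can be long only when $\langle w,v_n\rangle$ is large as well.

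## 3. Second, third and fourth roots of unity

For $m=2,3,4$, the matrix $\Delta$ can be taken over $\mu_m$; see [3] and [1, Theorems 5.2.8 and 5.2.9]. This refinement follows directly from Theorem 2.

**Corollary 3.** *Let $m\in\{2,3,4\}$, let $n>2$ be coprime to $m$, and let $M$ be an $n\times n$ matrix over $\mu_m$. Then*
$$|\det M|\le\sqrt{2n-1}\,(n-1)^{(n-1)/2}.$$
*Equality holds if and only if multiplying the rows of $M$ by elements of $\mu_m$ gives a matrix $B$ with $BB^*=(n-1)I+J$. For $m=3$, equality forces $n\equiv1\pmod3$.*

*Proof.* Put $\zeta=e^{2\pi i/m}$, and let $p$ be the prime dividing $m$. The ring $\mathbb Z[\zeta]$ consists of the ordinary, Eisenstein or Gaussian integers. Its nonzero elements have modulus at least $1$, and those of modulus $1$ form the set $\pm\mu_m$. The minimal polynomial of $\zeta$ takes the value $p$ at $1$, so there is a ring homomorphism $\varphi:\mathbb Z[\zeta]\to\mathbb Z/p\mathbb Z$ with $\varphi(\zeta)=1$.

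Every entry of $G=MM^*$ satisfies $\varphi(g_{ij})=n\ne0$, so $|g_{ij}|\ge1$. Theorem 2 with $d=n$ and $b=1$ gives the bound and the sufficiency of the condition for equality.

Suppose that equality holds. By Theorem 2, $g_{ij}=u_i\bar u_j$ for $i\ne j$, where all $|u_i|=1$. We may take $u_n=1$, and then $u_i=g_{in}\in\pm\mu_m$ for $i<n$. For even $m$ we have $\pm\mu_m=\mu_m$. For $m=3$, applying $\varphi$ to $g_{12}g_{2n}=g_{1n}$ gives $n^2\equiv n$, so $n\equiv1\pmod 3$. Then $\varphi(u_i)=1$, which excludes $u_i\in-\mu_3$. In every case, multiplying row $i$ by $\bar u_i\in\mu_m$ gives $B$. ∎

The thesis also states this equality condition for every even $m$ with $\sigma_m(n)=1$ [1, Corollary 5.2.3]. Apart from the trivial order $n=1$, this adds no cases. Indeed, for even $m$ we may cancel pairs $1,-1$. So $\sigma_m(n)=0$ for even $n$, while $\sigma_m(n)\le|1-2\cos(2\pi/m)|<1$ for odd $n\ge3$ and even $m\ge6$.

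## 4. A shortcut for the spectral route

The spectral proof has one advantage: it needs the hypothesis $|g_{ij}|\ge b$ only in mean square [9, 10]. That version can also be proved without solving an optimisation problem.

**Proposition 4.** *Let $0<b<d$, and let $G$ be an $n\times n$ positive definite Hermitian matrix with diagonal entries $d$. If $\sum_{i\ne j}|g_{ij}|^2\ge n(n-1)b^2$, then $\det G\le D_n$, with the same equality case as in Theorem 2.*

*Proof.* Let $X=G/(d-b)-I$. Its eigenvalues $x_i$ exceed $-1$, and its diagonal entries equal $\beta=b/(d-b)$. Put $s=\sum x_i=n\beta$ and $r=(\sum x_i^2)^{1/2}$. Then $r^2=\sum_{i,j}|X_{ij}|^2\ge n^2\beta^2$, so $r\ge s$. Also $x_i\le r$ for all $i$. Hence, for $0\le t\le1$,
$$\sum_i\frac{x_i}{1+tx_i}=s-t\sum_i\frac{x_i^2}{1+tx_i}\le s-\frac{tr^2}{1+tr}\le s-\frac{ts^2}{1+ts}=\frac{s}{1+ts}.$$
Integrating over $[0,1]$ and exponentiating gives $\det(I+X)\le1+s$, that is, $\det G\le D_n$.

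Equality forces every $x_i$ to be $0$ or $r$. Then $X$ is positive semidefinite of rank one, so $X=\beta uu^*$ with all $|u_i|=1$, and $G=(d-b)I+b\,uu^*$. Conversely, such a matrix has determinant $D_n$. ∎

The first inequality in the display, once integrated, is the standard self-concordance estimate for $-\log\det$ [11, §4.1]. The only point here is to apply it at $(d-b)I$, where it is sharp, rather than at $dI$.

## Appendix. The companion lower bound

The thesis also states a lower bound, logically independent of Theorem 1 [1, Theorem 5.2.12]. It says that if an $n\times n$ matrix $H$ over $\mu_m$ satisfies $HH^*=nI$, then some matrix of order $n^2+1$ over $\mu_m$ has determinant of modulus at least $(n+1)n^{n^2}$.

The printed proof has a sign error: it replaces $N+1-2\sqrt N$ by $(\sqrt N+1)^2$, where $N=n^2$. The statement itself fails for $n=1$ and odd $m$, because a difference of two elements of $\mu_m$ then has modulus less than $2$. Here is a short proof of what the bordering construction of [1] does give.

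Define a matrix $K$ of order $n^2$ over $\mu_m$ by
$$K_{(i,a),(j,c)}=H_{ic}\,\overline{H_{jc}}\;H_{ja}\,\overline{H_{ia}}.$$
It arises from $H\otimes H^{\mathsf T}$ by permuting columns and multiplying rows and columns by roots of unity, so $|\det K|=n^{n^2}$. Summing first over $c$ shows that every row of $K$ has sum $n$. Hence, for $z\in\mu_m$,
$$\left|\det\begin{pmatrix}z&\mathbf 1^{\mathsf T}\\ \mathbf 1&K\end{pmatrix}\right|=\bigl|z-\mathbf 1^{\mathsf T}K^{-1}\mathbf 1\bigr|\,|\det K|=|z-n|\,n^{n^2}.$$
For even $m$, the choice $z=-1$ gives the stated bound. For odd $m$, the choice $z=-e^{\pi i/m}$ gives the slightly smaller factor $\sqrt{n^2+2n\cos(\pi/m)+1}$ in place of $n+1$. I do not know whether the factor $n+1$ is always attainable when $m$ is odd and $n>1$.
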